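\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\pa}{\partial}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title[Liouville theorem on annuli]{Liouville theorem for the $\sigma_k$-curvature equation on annuli with nonnegative boundary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal metrics on a Euclidean annulus with positive constant $\sigma_k$-curvature and nonnegative constant boundary curvature $\mathcal{B}_l^g$, $1\le l\le k$. They are all pieces of Delaunay metrics. The radial symmetry comes from a two-point inequality for elliptic conformally invariant equations on the complement of two or more disjoint balls.
\end{abstract}

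\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$ with umbilic boundary. We regard the Schouten tensor
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big)
\]
as a symmetric endomorphism, and write $\sigma_k(A_g)$ for the $k$-th elementary symmetric function of its eigenvalues. Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$, and let $\Gamma_0$ be the set of all symmetric matrices. On $\pa M$, let $A_g^{\T}$ be the tangential part of $A_g$ and let $h_g$ be the mean curvature, equal to $1$ for the unit ball. The boundary curvatures of Chang--Chen \cite{CC} and S. Chen \cite{Chen} are
\begin{equation}\label{B}
\mathcal{B}_l^g=\sum_{s=0}^{l-1}\frac{(n-1-s)!}{(n-l)!\,(2l-2s-1)!!}\,\sigma_s(A_g^{\T})\,h_g^{2l-2s-1}.
\end{equation}
Thus $\mathcal B_1^g=h_g$, while for $l\ge2$ the curvature $\mathcal B_l^g$ contains second derivatives of the conformal factor.

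Escobar \cite{Es} proved that a conformal metric on the ball with constant scalar curvature and constant boundary mean curvature has constant sectional curvature. He also observed that uniqueness fails on annuli. This leaves the problem of finding all solutions on
\[
\mathbb A_R=\{x\in\mathbb R^n:\ 1<|x|<R\},
\]
and the main question is whether they are radial. The answer is known when the boundary is minimal. To our knowledge it has been open for positive boundary curvature in every dimension $n\ge3$, even for the scalar curvature equation. We answer it for all $k$ and $l$.

\begin{thm}\label{thm1}
Let $n\ge3$, $1\le l\le k\le n$, $R>1$ and $c_1,c_2\ge0$. Let $0<u\in C^2(\overline{\mathbb A_R})$, and suppose that $g=u^{\frac4{n-2}}|dx|^2$ satisfies
\begin{equation}\label{main}
\begin{cases}
\sigma_k(A_g)=2^{-k}\binom nk,\quad A_g\in\Gamma_k & \text{in }\overline{\mathbb A_R},\\
\mathcal B_l^g=c_1 & \text{on }\{|x|=1\},\\
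\mathcal B_l^g=c_2 & \text{on }\{|x|=R\}.
\end{cases}
\end{equation}
Then $u$ is radial, $k<n/2$, and $g$ is the restriction of a Delaunay metric on $\mathbb R^n\setminus\{0\}$. That is,
\[
g=\phi(t)^{-2}\big(dt^2+g_{\mathbb S^{n-1}}\big),\qquad t=\ln|x|,
\]
where $\phi$ is a positive periodic function on $\mathbb R$ with $|\phi'|<\phi$ and
\begin{equation}\label{first}
(\phi^2-\phi'^2)^k=1+e\,\phi^n,\qquad 0<e\le e_*:=\frac{2k}{n-2k}\Big(\frac{n-2k}n\Big)^{\frac n{2k}}.
\end{equation}
Here $e$ is a constant, and $\phi$ is constant exactly when $e=e_*$. Conversely, such a metric solves \eqref{main} if and only if
\begin{equation}\label{radialbc}
\beta\big(\phi(0),\phi'(0)\big)=c_1,\qquad \beta\big(\phi(\ln R),-\phi'(\ln R)\big)=c_2,
\end{equation}
where $\beta(a,h)=\binom{n-1}{l-1}\int_0^h\big(\frac{a^2-\tau^2}2\big)^{l-1}d\tau$.
\end{thm}

The symmetry holds for more general equations and domains. Let $U$ be an open convex set of symmetric $n\times n$ matrices and let $F\in C^1(U)$. We assume that
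\begin{equation}\label{F}
U\text{ and }F\text{ are invariant under orthogonal conjugation},\quad \Big(\frac{\pa F}{\pa A_{ij}}\Big)>0\text{ in }U.
\end{equation}
This covers \eqref{main}, with $U=\Gamma_k$, and the constant scalar curvature equation of any sign, with $U=\Gamma_0$. Let $D_1,\dots,D_N\subset\Sn$ be open geodesic balls with pairwise disjoint closures, centers $q_i$ and radii $r_i$. Put
\[
\Omega=\Sn\setminus\bigcup_{i=1}^N\overline{D_i},\qquad \ell_i(p)=\frac{\cos r_i-p\cdot q_i}{\sin r_i}.
\]
Then $\ell_i^{-2}g_{\Sn}$ is the Poincar\'e metric of $\Sn\setminus\overline{D_i}$.

\begin{thm}\label{thm2}
Assume \eqref{F}, and let $n\ge3$ and $N\ge2$. For each $i$ let $1\le l_i\le n$ and let $c_i\ge0$ be a constant. Let $0<\phi\in C^2(\overline\Omega)$, and suppose that $g=\phi^{-2}g_{\Sn}$ satisfies
\begin{equation}\label{general}
\begin{cases}
F(A_g)=0,\quad A_g\in U & \text{in }\overline\Omega,\\
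\mathcal B^g_{l_i}=c_i,\quad A_g^{\T}\in\Gamma_{l_i-1} & \text{on }\pa D_i,\quad 1\le i\le N.
\end{cases}
\end{equation}
Then
\begin{equation}\label{twopoint}
\frac{\phi(p')}{\phi(p)}\le\max_{1\le i\le N}\frac{\ell_i(p')}{\ell_i(p)}\qquad\text{for all }p\in\Omega,\ p'\in\overline\Omega .
\end{equation}
Moreover, $g$ is invariant under every M\"obius transformation which maps each $D_i$ onto itself.
\end{thm}

This group of M\"obius transformations contains a copy of $O(n+2-N)$ when $N\le n+1$. For $N=2$ it is the orthogonal group of the annulus. We give two corollaries. The first counts the solutions of Escobar's scalar-flat problem.

\begin{cor}\label{count}
Let $R_*=\big(n-1+\sqrt{n(n-2)}\big)^{\frac2{n-2}}$. The number of conformal metrics on $\overline{\mathbb A_R}$ with $R_g=0$ and $h_g=1$ is exactly one if $R\le R_*$, and exactly three if $R>R_*$.
\end{cor}

\begin{cor}\label{harnack}
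In Theorem \ref{thm2}, suppose also that $R_g\ge0$. Then $\max_{\overline\Omega}\phi\le C\min_{\overline\Omega}\phi$, where $C$ depends only on $\Omega$.
\end{cor}

The sign condition on the boundary curvature cannot be dropped. Remove from the round sphere two disjoint closed caps whose centers are not antipodal. What remains is conformal to an annulus and solves \eqref{main}. It is not radial, since its isometries that preserve both caps must fix both centers. Every pair with $c_1+c_2<0$ arises in this way for some $R$. We do not decide the mixed case $c_1<0\le c_1+c_2$, and we do not treat the degenerate equation $\sigma_k=0$ for $k\ge2$.

There is a large literature on the ball and the half space. For $k=1$ we refer to Li--Zhu \cite{LZhu} and Li--Zhang \cite{LZhang}. For fully nonlinear equations with constant boundary mean curvature, see Li--Li \cite{LL} and Chen--Wei \cite{CW1}. Wei \cite{Wei} proved the Liouville theorem for positive constant $\sigma_k$ and $\mathcal B_k^g$ under a condition at infinity. Chu--Li--Li \cite{CLL} removed that condition and allowed $l\le k$. The $\sigma_k$-flat problem is studied by Case--Wang \cite{CaW} and Chen--Wei \cite{CW2}. Scalar-flat solutions with a boundary puncture were recently classified by Jin--Liao--Xiong \cite{JLX} and Bogo \cite{Bo}. For existence and compactness with constant mean curvature on manifolds with umbilic boundary, see \cite{LL,JLL,LN}.

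Less is known on annuli. Chang--Han--Yang \cite{CHY} classified the radial solutions of the $\sigma_k$ equation, and Jim\'enez \cite{Ji} solved the two-dimensional problem by complex analysis. In higher dimensions, Cavalcante--Espinar \cite{CE} and Abanto--Espinar \cite{AE} treated annuli with minimal boundary. In that case repeated reflection extends the solution to $\mathbb R^n\setminus\{0\}$, where the symmetry theorems of Caffarelli--Gidas--Spruck \cite{CGS} and Li \cite{Li} apply. If $h_g>0$, the extension is only a supersolution. The usual method of moving spheres does not apply directly either. It needs spheres orthogonal to the whole boundary, and on an annulus these are just the hyperplanes through the center, so there is no position from which to start.

Our proof has two ingredients. The first is the key idea of Wei \cite{Wei}. On admissible metrics $\mathcal B_l^g$ has the sign of $h_g$, and when it is nonnegative its linearization is an elliptic boundary operator, so that Hopf's lemma and a corner lemma are available. This handles the spheres orthogonal to a boundary component. The second ingredient is to move, all at the same time, the spheres which cut off at most half of each $D_i$. This family is large enough that a contact point on a non-orthogonal boundary component can be pushed into $\Omega$, and $h_g\ge0$ then gives a contradiction. Obtaining estimates from a whole family of reflections goes back, in the Yamabe problem, to Schoen \cite{Sch}. The way we use pairs of points is in the spirit of the two-point estimates surveyed in \cite{An}.

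Section 2 contains the linearization and the light cone notation. Theorem \ref{thm2} is proved in Section 3, and Theorem \ref{thm1} and the corollaries in Section 4. The corner lemma is proved in the Appendix.

\section{Preliminary}

We use the following standard facts \cite{CNS}. The cone $\Gamma_j$ is convex and is stable under addition of nonnegative matrices. For $j\ge1$ the matrix of derivatives of $\sigma_j$ is positive definite on $\Gamma_j$. If $A\in\Gamma_k$, then $A^{\T}\in\Gamma_{k-1}$. In particular \eqref{main} is a special case of \eqref{general}. The subscripts $\alpha,\beta$ run from $1$ to $n-1$.

\subsection{Linearization}

In a Euclidean chart write $g=\phi^{-2}|dx|^2$. Then
\[
A_g=\phi\nabla^2\phi-\tfrac12|\nabla\phi|^2I .
\]
On the boundary of $\{x_n>0\}$ we have
\[
h_g=\phi_n,\qquad A_g^{\T}=\hat A-\tfrac12h_g^2I,\qquad \hat A:=\phi\nabla_{\T}^2\phi-\tfrac12|\nabla_{\T}\phi|^2I .
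\]
The matrix $\hat A$ depends only on the boundary values of $\phi$. For $(n-1)\times(n-1)$ matrices $S$,
\[
\sigma_{l-1}(S+aI)=\sum_{s=0}^{l-1}\binom{n-1-s}{l-1-s}\sigma_s(S)\,a^{l-1-s}.
\]
Also $\int_0^h\big(\frac{h^2-\tau^2}2\big)^jd\tau=\frac{j!}{(2j+1)!!}h^{2j+1}$. Hence \eqref{B} can be written as
\begin{equation}\label{int}
\mathcal B_l^g=b(\hat A,h_g),\qquad b(\hat A,h):=\int_0^h\sigma_{l-1}\big(\hat A-\tfrac12\tau^2I\big)\,d\tau .
\end{equation}
This is the integrated form of Wei's identity $\pa\mathcal B_l^g/\pa h_g=\sigma_{l-1}(A_g^{\T})$. If $A_g^{\T}\in\Gamma_{l-1}$, the integrand is positive for $|\tau|\le|h_g|$, so $\mathcal B_l^g$ has the sign of $h_g$. In particular, every solution of \eqref{general} satisfies
\begin{equation}\label{hpos}
h_g\ge0\quad\text{on }\pa\Omega .
\end{equation}

The next lemma is a version of the ellipticity lemma in \cite{Wei}; see also \cite{CaW,CLL}.

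\begin{lem}\label{lin}
Let $\phi_0,\phi_1$ be positive $C^2$ functions whose metrics satisfy $F(A_g)=0$ and $A_g\in U$ in a Euclidean domain. Then $w=\phi_1-\phi_0$ satisfies
\begin{equation}\label{L}
a_{ij}w_{ij}+b_iw_i+cw=0,\qquad (a_{ij})>0 .
\end{equation}
Suppose in addition that the domain lies in $\{x_n>0\}$, that these assumptions hold up to an open portion of $\{x_n=0\}$, and that there both metrics have $A_g^{\T}\in\Gamma_{l-1}$ and $\mathcal B_l^g=c_0$, for a constant $c_0\ge0$. Then on this portion either
\begin{equation}\label{N}
w_n=0,
\end{equation}
or
\begin{equation}\label{V}
w_n+\tilde a_{\alpha\beta}w_{\alpha\beta}+\tilde b_\alpha w_\alpha+\tilde cw=0,\qquad(\tilde a_{\alpha\beta})>0 .
\end{equation}
All coefficients are continuous up to this portion of the boundary, and $(a_{ij})>0$ there as well.
\end{lem}

\begin{proof}
Let $A_0,A_1$ be the two Schouten tensors. Then
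\begin{equation}\label{diff}
A_1-A_0=\phi_1\nabla^2w+w\nabla^2\phi_0-\tfrac12\big(\nabla(\phi_0+\phi_1)\cdot\nabla w\big)I .
\end{equation}
Integrating the derivative of $F$ along the segment from $A_0$ to $A_1$, which lies in $U$, gives \eqref{L}.

If $l=1$ or $c_0=0$, both metrics have mean curvature $c_0$, and \eqref{N} holds. Otherwise $l\ge2$ and the mean curvatures $h_0,h_1$ are positive. Let $(\hat A_s,h_s)$, $0\le s\le1$, be the segment from $(\hat A_0,h_0)$ to $(\hat A_1,h_1)$. Since $h_s^2\le(1-s)h_0^2+sh_1^2$, for $0\le\tau\le h_s$ we have
\[
\hat A_s-\tfrac12\tau^2I\ \ge\ (1-s)A_0^{\T}+sA_1^{\T}\in\Gamma_{l-1}.
\]
By \eqref{int}, $\pa b/\pa h>0$ and $\pa b/\pa\hat A>0$ along the segment. Therefore
\[
0=b(\hat A_1,h_1)-b(\hat A_0,h_0)=\kappa\,w_n+S_{\alpha\beta}(\hat A_1-\hat A_0)_{\alpha\beta}
\]
with $\kappa>0$ and $(S_{\alpha\beta})>0$. The tangential analogue of \eqref{diff} now gives \eqref{V}.
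\end{proof}

\subsection{The light cone}

Let $\mathbb R^{n+1,1}$ carry the form $\langle X,Y\rangle=-X_0Y_0+\sum_{j=1}^{n+1}X_jY_j$. For spacelike $Z$ we write $|Z|=\langle Z,Z\rangle^{1/2}$. The future light cone is
\[
\mathcal N=\{\mu(1,p):\ \mu>0,\ p\in\Sn\},
\]
and its rays are the points of $\Sn$. M\"obius transformations are the Lorentz transformations preserving $\mathcal N$. For $E\subset\Sn$ we write $X\in E$ if the ray of $X$ belongs to $E$.

We extend $\phi$ homogeneously by $\phi(\mu(1,p))=\mu\phi(p)$. Then $g=\phi^{-2}\langle dX,dX\rangle$ on every section of the cone. So for a M\"obius transformation $M$, the function $\phi\circ M$ represents the metric $M^*g$.

The ball with center $q$ and radius $r$ is $\{\langle X,m\rangle>0\}$, where $m=(\cot r,\ q/\sin r)$ is a unit spacelike vector. The inversion in its boundary is
\[
M_mX=X-2\langle X,m\rangle m .
\]
Let $n_i$ be the unit vector of $D_i$. Then $\ell_i$ is the restriction of the linear function $\ell_i(X)=-\langle X,n_i\rangle$, and $\overline\Omega=\{\ell_i\ge0\text{ for all }i\}$. Since $\mathrm{dist}(q_i,q_j)>r_i+r_j$,
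\begin{equation}\label{gram}
\ell_i(n_i)=-1,\qquad \ell_j(n_i)=\frac{\cos r_i\cos r_j-q_i\cdot q_j}{\sin r_i\sin r_j}>1\quad(j\ne i).
\end{equation}
As $N\ge2$, it follows that $\sum_j\ell_j(n_i)>0$ for every $i$. Hence $\sum_jn_j$ is timelike. It is future directed because $\sum_j\ell_j>0$ on $\Omega$. After a M\"obius transformation we may therefore assume that
\begin{equation}\label{gauge}
\sum_{j=1}^N\ell_j(X)=\gamma X_0\ \text{ for some }\gamma>0,\qquad (n_i)_0>0\ \text{ for all }i .
\end{equation}
The last inequality says that $r_i<\pi/2$.

Euclidean charts are the sections $X(x)=\big(\frac{1+|x|^2}2,\,x,\,\frac{1-|x|^2}2\big)$, in suitable Lorentz coordinates. Sending a point of $\pa D_i$ to infinity, we can arrange that $n_i=(0,-e_n,0)$. Then $\ell_i=x_n$, and $\pa_nX=-n_i$ on $\{x_n=0\}$. Hence
\begin{equation}\label{hcone}
d\phi_Y(n_i)=-h_g(Y)\qquad\text{for }Y\in\pa D_i .
\end{equation}
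Homogeneity also gives $d\phi_Y(Y)=\phi(Y)$.

\section{Proof of Theorem \ref{thm2}}

Call a pair $(X,Y)$ of cone vectors in $\overline\Omega$ \emph{ordered} if $\ell_i(X)\ge\ell_i(Y)$ for all $i$. Call it \emph{bad} if it is ordered and $\phi(X)<\phi(Y)$. We shall prove that
\begin{equation}\label{goal}
\text{there are no bad pairs.}
\end{equation}
This statement is M\"obius invariant, so we may assume \eqref{gauge}. We argue by contradiction and suppose, throughout this section, that bad pairs exist.

An ordered pair has $X_0\ge Y_0$ by \eqref{gauge}. So the two vectors of a bad pair are not proportional. For vectors on different rays, $X-Y$ is spacelike, with $|X-Y|^2=-2\langle X,Y\rangle$. If $m=(X-Y)/|X-Y|$, then
\begin{equation}\label{swap}
\langle X,m\rangle=-\langle Y,m\rangle=\tfrac12|X-Y|,\qquad M_mY=X .
\end{equation}
Thus each such pair determines a sphere, and the cotangent of its radius is
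\[
\rho(X,Y)=\frac{X_0-Y_0}{|X-Y|}.
\]
Define
\[
\bar\rho=\sup\{\rho(X,Y):\ (X,Y)\text{ is bad}\}.
\]
The first lemma says that the spheres can start to move.

\begin{lem}\label{start}
We have $0<\bar\rho<\infty$, and no pair with $\rho\ge\bar\rho$ is bad.
\end{lem}

\begin{proof}
Normalize a bad pair so that $X=(1,p)$ and $Y=\mu(1,p')$. Then $\mu\le1$ and $\mu\phi(p')>\phi(p)$. Since $\phi$ is positive and Lipschitz on $\overline\Omega$,
\begin{equation}\label{mu}
\mu\ge\mu_0:=\frac{\min\phi}{\max\phi},\qquad 1-\mu<\frac{\phi(p')-\phi(p)}{\phi(p')}\le K|p-p'| .
\end{equation}
Hence $0\le\rho=(1-\mu)/(\sqrt\mu\,|p-p'|)\le K/\sqrt{\mu_0}$.

For $\theta<1$ close to $1$, the pair $(X,\theta Y)$ is still bad, and $\rho(X,\theta Y)>\rho(X,Y)$. So the supremum is positive and is not attained.
\end{proof}

Next we find a critical sphere.

\begin{lem}\label{critical}
There are a unit spacelike vector $m$ and a cone vector $\bar Y\in\overline\Omega$ such that
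\begin{equation}\label{m}
m_0=\bar\rho,\qquad \ell_i(m)\ge0\ \text{ for all }i,
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $\langle\bar Y,m\rangle<0$ and $\phi(M_m\bar Y)\le\phi(\bar Y)$;
\item[(b)] $\langle\bar Y,m\rangle=0$ and $d\phi_{\bar Y}(m)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take bad pairs $(X^j,Y^j)$ with $X^j_0=1$ and $\rho(X^j,Y^j)\to\bar\rho$. By \eqref{mu} they stay in a compact subset of the cone. The unit vectors $m^j=(X^j-Y^j)/|X^j-Y^j|$ have bounded time components, so they are bounded. Along a subsequence, $Y^j\to\bar Y$, $m^j\to m$ and $|X^j-Y^j|\to d\ge0$, and $m$ satisfies \eqref{m}. By \eqref{swap}, $\langle\bar Y,m\rangle=-d/2$.

If $d>0$, we obtain (a). If $d=0$, extend $\phi$ to a $C^1$ function near $\bar Y$ in $\mathbb R^{n+1,1}$. Then
\[
d\phi_{\bar Y}(m)=\lim_{j\to\infty}\frac{\phi(X^j)-\phi(Y^j)}{|X^j-Y^j|}\le0,
\]
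which is (b).
\end{proof}

Fix this $m$. Let $B=\{\langle X,m\rangle>0\}$ and $M=M_m$. The radius of $B$ is less than $\pi/2$, since $m_0>0$. If $Y\in\overline\Omega\setminus\overline B$, then $MY=Y+2|\langle Y,m\rangle|\,m$. By \eqref{m}, $MY\in\overline\Omega$ and the pair $(MY,Y)$ is ordered, with $\rho=\bar\rho$. Also $MY\in\Omega$ when $Y\in\Omega$. Lemma \ref{start} gives
\begin{equation}\label{w}
w:=\phi\circ M-\phi\ge0\qquad\text{on }\overline\Omega\setminus B .
\end{equation}

The sphere $\pa B$ is orthogonal to $\pa D_i$ exactly when $\ell_i(m)=0$. The next lemma deals with the other boundary components. It uses only \eqref{hpos} and the definition of $\bar\rho$.

\begin{lem}\label{oblique}
Suppose that $\ell_i(m)>0$. Then $w>0$ on $\pa D_i\setminus\overline B$, and $d\phi_Y(m)>0$ for $Y\in\pa D_i\cap\pa B$.
\end{lem}

\begin{proof}
Let $Y\in\pa D_i\setminus B$ and put $\nu=n_i-\delta Y$. Since $\langle n_i,Y\rangle=0$, the vector $\nu$ is tangent to the cone at $Y$. Recall that $\langle n_i,m\rangle=-\ell_i(m)<0$. By \eqref{gram} and \eqref{gauge}, we can fix $\delta>0$ so small that
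\[
\ell_i(\nu)=-1,\qquad \ell_j(\nu)>0\ \ (j\ne i),\qquad \nu_0>0,\qquad\langle\nu,m\rangle<0 .
\]
Consequently, if $Z(\varepsilon)=dm+\varepsilon\nu+o(\varepsilon)$ with $d>0$ fixed, then for small $\varepsilon>0$ the vector $Z(\varepsilon)$ is spacelike and
\begin{equation}\label{inside}
\ell_j(Z(\varepsilon))>0\ \text{ for all }j,\qquad \frac{Z(\varepsilon)_0}{|Z(\varepsilon)|}>\bar\rho .
\end{equation}
Indeed, the perturbation increases the time component and decreases the length. On the other hand, \eqref{hpos} and \eqref{hcone} give
\begin{equation}\label{gain}
d\phi_Y(\nu)=-h_g(Y)-\delta\phi(Y)<0 .
\end{equation}

\emph{Case 1:} $Y\notin\overline B$. Let $X=MY=Y+dm$, where $d>0$. Take a smooth curve $Y(\varepsilon)$ in the cone with $Y(0)=Y$ and $Y'(0)=-\nu$. We have $\ell_i(Y(\varepsilon))=\varepsilon+o(\varepsilon)$, and $\ell_j(Y)>0$ for $j\neq i$. So $Y(\varepsilon)\in\Omega$ for small $\varepsilon>0$. By \eqref{inside}, applied to $X-Y(\varepsilon)$, the pair $(X,Y(\varepsilon))$ is ordered and has $\rho>\bar\rho$. It is therefore not bad. Together with \eqref{gain} this yields
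\[
\phi(X)\ge\phi(Y(\varepsilon))>\phi(Y),
\]
that is, $w(Y)>0$.

\emph{Case 2:} $Y\in\pa B$. Fix $\varepsilon>0$ so small that $Z=m+\varepsilon\nu$ satisfies \eqref{inside}. The vector $Z$ is tangent to the cone at $Y$. Take a smooth curve $X(s)$ in the cone with $X(0)=Y$ and $X'(0)=Z$. For small $s>0$ we have $\ell_j(X(s))>\ell_j(Y)\ge0$ for all $j$, and $\rho(X(s),Y)>\bar\rho$. Hence $\phi(X(s))\ge\phi(Y)$, and so $d\phi_Y(Z)\ge0$. By \eqref{gain},
\[
d\phi_Y(m)\ge-\varepsilon\,d\phi_Y(\nu)>0 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We prove two claims, which exclude the two alternatives of Lemma \ref{critical}. The functions $\phi$ and $\phi\circ M$ both solve the interior equation on $\overline\Omega\setminus B$. So $w$ satisfies \eqref{L} in every Euclidean chart. If $\ell_i(m)=0$, then $M$ preserves $D_i$, and both functions also satisfy the same boundary condition on $\pa D_i\setminus B$.

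\emph{Claim 1:} $w>0$ on $\overline\Omega\setminus\overline B$.

Since $m_0>0$, \eqref{gauge} gives an index $i$ with $\ell_i(m)>0$. If $q$ and $r$ are the center and the radius of $B$, this means $q\cdot q_i<\cos r\cos r_i$. Both radii are less than $\pi/2$, so $q\cdot q_i<\cos r$, that is, $q_i\notin\overline B$. The cap $\overline B$ is geodesically convex, and $q_i$ is the midpoint of a diameter of $D_i$. Hence $\pa D_i\not\subset\overline B$, and Lemma \ref{oblique} shows that $w\not\equiv0$.

The open set $\Omega\setminus\overline B$ is connected. Indeed, a path in the ball $\Sn\setminus\overline B$ can be diverted around each $D_j$ along a slightly larger concentric sphere, whose intersection with that ball is connected. By \eqref{w} and the strong maximum principle, $w>0$ in $\Omega\setminus\overline B$.

Now let $Y\in\pa D_j\setminus\overline B$. If $\ell_j(m)>0$, then $w(Y)>0$ by Lemma \ref{oblique}. Suppose that $\ell_j(m)=0$ and $w(Y)=0$. Choose a chart in which $D_j=\{x_n<0\}$. At $Y$, Hopf's lemma gives $w_n>0$, while $w_\alpha=0$ and $(w_{\alpha\beta})\ge0$. This contradicts both \eqref{N} and \eqref{V}. Claim 1 follows.

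\emph{Claim 2:} $d\phi_Y(m)>0$ for every $Y\in\overline\Omega\cap\pa B$.

Sending another point of $\pa B$ to infinity, choose a chart in which $Y$ is the origin and $m=(0,-e_1,0)$. Then $B=\{x_1<0\}$ and
\[
w(x)=\phi(-x_1,x_2,\dots,x_n)-\phi(x),\qquad w_1(0)=2\,d\phi_Y(m).
\]
If $Y\in\Omega$, then $w_1(0)>0$ by Claim 1 and Hopf's lemma. If $Y\in\pa D_i$ and $\ell_i(m)>0$, the claim is part of Lemma \ref{oblique}. Finally, let $Y\in\pa D_i$ and $\ell_i(m)=0$. Take the point at infinity on $\pa B\cap\pa D_i$, so that also $D_i=\{x_n<0\}$. By Lemma \ref{lin} and Claim 1, the corner Lemma \ref{corner} applies and gives $w_1(0)>0$. Claim 2 follows.

The two claims contradict Lemma \ref{critical}. This proves \eqref{goal}.

To obtain \eqref{twopoint}, let $\Lambda>0$ denote its right-hand side. The pair $X=\Lambda(1,p)$, $Y=(1,p')$ is ordered, so $\phi(p')\le\Lambda\phi(p)$. If a M\"obius transformation $\Psi$ maps each $D_i$ onto itself, it fixes each $n_i$. Then $(X,\Psi X)$ and $(\Psi X,X)$ are both ordered. Hence $\phi\circ\Psi=\phi$, that is, $\Psi^*g=g$.
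\end{proof}

\section{Proof of Theorem \ref{thm1} and the corollaries}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Under stereographic projection $\mathbb A_R$ is the complement of two disjoint closed balls, and $O(n)$ preserves each of them. By Theorem \ref{thm2}, $u$ is radial. The rest is the phase plane analysis of \cite{CHY}, which we include for completeness.

Write $g=\phi(t)^{-2}(dt^2+g_{\mathbb S^{n-1}})$ for $0\le t\le\ln R$. The eigenvalues of $A_g$ are
\[
\lambda=\phi\phi''-\tfrac12(\phi^2+\phi'^2),\qquad \mu=\tfrac12(\phi^2-\phi'^2),
\]
with multiplicities $1$ and $n-1$. If $k\ge2$, then $A_g\in\Gamma_k$ forces $\mu>0$. The equation is
\begin{equation}\label{ode}
\frac{n-k}n\,\mu^k+\frac kn\,\mu^{k-1}\lambda=2^{-k}.
\end{equation}
Since $\mu'=(\mu-\lambda)\phi'/\phi$, it follows from \eqref{ode} that
\[
e=\phi^{-n}\big((2\mu)^k-1\big)
\]
is constant.

The mean curvatures of the two boundary spheres are $\phi'(0)$ and $-\phi'(\ln R)$. They are nonnegative by \eqref{hpos}. So at a maximum point of $\phi$, even if it is an endpoint, we have $\phi'=0$ and $\phi''\le0$. There $\mu>0$ and $\lambda\le-\mu$, and \eqref{ode} gives
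\[
\frac{n-2k}n\,(2\mu)^k\ge1 .
\]
Hence $k<n/2$ and $e>0$. In particular $\mu>0$ everywhere, also when $k=1$.

The orbit of $(\phi,\phi')$ lies in the set $\phi'^2=\phi^2-(1+e\phi^n)^{1/k}$. The right-hand side is nonnegative exactly where $\phi^{2k-n}-\phi^{-n}\ge e$. The function $\phi^{2k-n}-\phi^{-n}$ increases from $-\infty$ to its maximum $e_*$, and then decreases to $0$. Its maximum point is the only equilibrium of \eqref{ode}. Thus $e\le e_*$. The level set is the equilibrium if $e=e_*$, and a closed curve without equilibria if $e<e_*$. It lies in $\{|\phi'|<\phi\}$, where \eqref{ode} is a regular second order equation. So $\phi$ extends to a constant or periodic solution on $\mathbb R$, and \eqref{first} holds.

Conversely, along any such solution $\mu>0$ and $\sigma_k>0$, and this implies $A_g\in\Gamma_k$. On the sphere $\{t=\text{const}\}$ we have $\hat A=\frac12\phi^2I$. By \eqref{int}, the boundary conditions are exactly \eqref{radialbc}.
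\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{count}}]
Theorem \ref{thm2}, with $F(A)=\operatorname{tr}A$ and $l_1=l_2=1$, shows that every solution is radial. Put $\omega=\frac{n-2}2$, $q=\frac n{n-2}$ and $L=\frac12\ln R$. Write $g=v(t)^{\frac4{n-2}}(dt^2+g_{\mathbb S^{n-1}})$ with $t=\ln|x|-L$. The problem becomes
\[
v''=\omega^2v,\qquad \pm v'(\pm L)=\omega\,v(\pm L)^q .
\]
Since $v'$ changes sign, $v=a\cosh(\omega t-r)$ with $a>0$ and $|r|<c:=\omega L$. With $\psi(y)=\sinh y/\cosh^qy$, the boundary conditions read
\[
\psi(c+r)=\psi(c-r)=a^{q-1}.
\]
So the solutions correspond to the zeros in $(-c,c)$ of the odd function
\[
G(r)=\ln\psi(c+r)-\ln\psi(c-r).
\]
We have $G(r)\to+\infty$ as $r\to c$, and
\[
G'(r)=\frac{\sinh2c}{\sinh(c+r)\sinh(c-r)}\Big(1-q\,\frac{\cosh2c-\cosh2r}{\cosh2c+\cosh2r}\Big).
\]
The last factor is strictly increasing on $[0,c)$ and equals $1-q\tanh^2c$ at $r=0$. Hence $G$ has no positive zero if $q\tanh^2c\le1$, and exactly one otherwise. Since $e^{2c}=R^\omega$, the condition $q\tanh^2c\le1$ is the same as $R\le R_*$.
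\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{harnack}}]
Fix $p_0\in\Omega$. All constants below depend only on $\Omega$ and $p_0$. By \eqref{twopoint}, $\max\phi\le C\phi(p_0)$.

Given $p\in\Omega$, choose $i$ such that $\ell_i(p)$ is smallest. The closed balls are disjoint, so $\ell_j(p)\ge1/C$ for $j\ne i$. Since $\ell_i=0$ on $\pa D_i$, \eqref{twopoint} gives $\max_{\pa D_i}\phi\le C\phi(p)$.

The function $u=\phi^{-\frac{n-2}2}$ is a supersolution of the conformal Laplacian of $\Sn$, because $R_g\ge0$. Compare it with the solution in $\Omega$ that equals $1$ on $\pa D_i$ and $0$ on the rest of $\pa\Omega$. This gives $u(p_0)\ge C^{-1}\min_{\pa D_i}u$. Hence $\phi(p_0)\le C\max_{\pa D_i}\phi\le C\phi(p)$, and the corollary follows.
\end{proof}

\section{Appendix}

\subsection{Corner Hopf lemma}

The following lemma descends from Serrin's corner lemma \cite{Se}. Closely related versions are in \cite{LZhang,Wei,CLL}. We give a proof which covers both boundary conditions of Lemma \ref{lin}.

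\begin{lem}\label{corner}
Let $Q=\{x_1\ge0,\ x_n\ge0,\ |x|\le r\}$ and $w\in C^2(Q)$. Suppose that $w(0)=0$ and $w>0$ on $Q\cap\{x_1>0\}$. Suppose also that $w$ satisfies \eqref{L} in $Q$, and either \eqref{N} or \eqref{V} on $Q\cap\{x_n=0\}$, with continuous coefficients. Then $w_1(0)>0$.
\end{lem}

\begin{proof}
Since $w\ge0$, we may replace the zeroth order coefficients by a negative constant $-C$. Then $\mathcal Pw\le0$ in $Q$ and $\mathcal Lw\le0$ on $\{x_n=0\}$, where
\[
\mathcal P=a_{ij}\pa_{ij}+b_i\pa_i-C,\qquad \mathcal L=\pa_n\quad\text{or}\quad\mathcal L=\pa_n+\tilde a_{\alpha\beta}\pa_{\alpha\beta}+\tilde b_\alpha\pa_\alpha-C .
\]
Let $\theta>0$ be a lower bound for the eigenvalues of $(a_{ij})$, and in the second case also for those of $(\tilde a_{\alpha\beta})$. Put
\[
z=x_1-\sum_{j=2}^nx_j^2,\qquad \psi=e^{x_n}(z+Kz^2),\qquad G=\{x_n\ge0,\ z\ge0,\ x_1\le\delta\},
\]
where $K\ge1$, and $\delta\le1/K$ is so small that $G\subset\{|x|<r\}$. In $G$ we have $0\le Kz\le1$ and $z_1=1$. Therefore $\mathcal P\psi\ge2K\theta-C'$, with $C'$ independent of $K$. On $\{x_n=0\}$ we have $\psi_n=\psi$. So $\mathcal L\psi=\psi$ in the first case, and $\mathcal L\psi\ge2K\theta-C'$ in the second. Fix $K$ large, and then $\delta$. We obtain $\mathcal P\psi>0$ and $\mathcal L\psi>0$ wherever $z>0$.

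Choose $\varepsilon>0$ with $w\ge\varepsilon\psi$ on the compact set $G\cap\{x_1=\delta\}$. The same inequality holds on $G\cap\{z=0\}$. Suppose that $w-\varepsilon\psi$ has a negative minimum over $G$. At the minimum point $z>0$ and $x_1<\delta$. There $\mathcal P(w-\varepsilon\psi)\ge0$ if $x_n>0$, and $\mathcal L(w-\varepsilon\psi)\ge0$ if $x_n=0$. Both are impossible. Hence $w\ge\varepsilon\psi$ in $G$, and $w_1(0)\ge\varepsilon$.
\end{proof}

\end{document}
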